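\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The generating problem for all subgroups of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Jones, Ren proved that the subfactor planar algebra of $S_2\times S_{n-2}<S_n$ is generated by its $2$-boxes. We settle the same question for every subgroup $H<S_n$ with $n\geq7$. Suppose that $H$ contains no conjugate of $A_{n-1}$ and is not $GL_3(2)<S_7$. Then the $2$-boxes generate the planar algebra if and only if no element of the normalizer of $H$ outside $H$ normalizes every double coset of $H$. We also show that, for $n\geq7$, a transitive action of $S_n$ has quantum symmetry only when its point stabilizer is $S_{n-1}$ or $A_{n-1}$. The bound on $n$ is sharp.
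\end{abstract}
\maketitle

\section{Introduction}

The planar algebra \cite{Jon99} of a group-subgroup subfactor has a concrete description. If $H<G$ and $X=G/H$, its $m$-box space $\sP^G_m$ consists of the $G$-invariant functions on $X^m$. The program of Bisch and Jones \cite{BJ00} organizes planar algebras by the size of their generators, and in this spirit Jones asked whether $2$-boxes suffice for $S_2\times S_{n-2}<S_n$. Ren \cite{Ren19} proved that they do for $n\geq5$. In his terminology, the Kneser graph $KG_{n,2}$ has property $(G)$. We take up the question with no restriction on the subgroup.

\begin{question}
For which subgroups $H<S_n$ is the planar algebra of $H<S_n$ generated by its $2$-boxes?
\end{question}

There is one evident obstruction. The group $N_{S_n}(H)/H$ acts on $X=S_n/H$ from the right, and some of its elements may fix every $2$-box.

\begin{definition}
Let $Z_H$ be the group of all $zH\in N_{S_n}(H)/H$ such that $z^{-1}HgHz=HgH$ for every $g\in S_n$. Equivalently, $Z_H$ consists of the permutations of $X$ which commute with $S_n$ and preserve each orbit of $S_n$ on $X^2$.
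\end{definition}

For instance, if $n=2k$ and $H=S_k\times S_k$, then $Z_H$ contains the complementation of $k$-sets. We prove that this is essentially the only obstruction. Write $\sA_\bullet$ for the planar subalgebra of $\sP_\bullet^{S_n}$ generated by the $2$-boxes.

\begin{main}
Let $n\geq7$, and let $H$ be any subgroup of $S_n$ which contains no conjugate of $A_{n-1}$. Unless $n=7$ and $H=GL_3(2)$, we have
\[
\sA_\bullet=\sP_\bullet^{S_n\times Z_H},
\]
so the planar algebra of $H<S_n$ is generated by its $2$-boxes if and only if $Z_H=1$. In the excluded case, $\sA_\bullet$ is the planar algebra of $AGL_3(2)<S_8$.
\end{main}

For $n\geq8$ the answer is therefore affirmative for every self-normalizing proper subgroup other than $S_{n-1}$. This includes all maximal subgroups other than $S_{n-1}$ and $A_n$. The theorem fails for $n=5,6$. Indeed $S_5$ is doubly transitive on $6$ points and $S_6$ on $10$ points, and there the $2$-boxes generate only Temperley--Lieb.

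By a theorem of Banica \cite{Ban05}, $\sA_\bullet$ is the planar algebra of the quantum automorphism group of $X$, viewed as a complete directed graph colored by the orbits on $X^2$. We say that the action has \emph{quantum symmetry} if this quantum group is not a group.

\begin{corollary}\label{cor:q}
For $n\geq7$, the action of $S_n$ on $S_n/H$ has quantum symmetry if and only if $H$ is conjugate to $S_{n-1}$ or $A_{n-1}$.
\end{corollary}

The general generating problem of \cite{Ren19} asks for the least size of generators. Recall that a permutation group is \emph{$m$-closed} if it contains every permutation preserving its orbits on $m$-tuples.

\begin{corollary}\label{cor:m}
Let $n\geq7$ and $m\geq2$, and let $H$ contain no conjugate of $A_{n-1}$. The planar algebra of $H<S_n$ is generated by its $m$-boxes if and only if the action on $S_n/H$ is $m$-closed.
\end{corollary}

We comment on earlier work. Schmidt \cite{Sch19} proved that $KG_{n,2}$ and the odd graphs $KG_{2k+1,k}$ have no quantum symmetry. Ciardo, Hebbeker, Joubert, Krei{\ss} and Mottet \cite{CHJKM26} proved a commutativity theorem for quantum polymorphisms of all $KG_{n,k}$ with $n>2k$, in finite dimensions and assuming commutation along edges. All these results concern the subgroups $S_k\times S_{n-k}$. On the classical side, Liebeck, Praeger and Saxl \cite{LPS88} described the $2$-closures of primitive almost simple groups, using the classification of finite simple groups. Our theorem also covers quantum automorphisms and imprimitive actions, and its proof does not use the classification.

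The starting point of the proof is that the class sums of $S_n$ are $2$-boxes for every $H$. They let us descend from a subgroup to its subgroups (Theorem \ref{thm:descent}). We then treat subgroups fixing a point, stabilizers of subsets, stabilizers of partitions, and primitive groups. In the last case, $X$ carries a copy of $KG_{n,2}$ around each of its points. We apply Ren's theorem to each copy and glue the results. Four groups of degree $8$ need separate arguments, which are in the Appendix.

\section{Preliminary}

Throughout, $G=S_n$ and $X=G/H$. We write $G_c$ for the stabilizer of $c\in X$, $e_c$ for its indicator function, and $\lambda$ for the representation of $G$ on $\bC^X$. The $2$-box space is $\cH=\End_G(\bC^X)$. Let $T$ be the set of transpositions, identified with the $2$-subsets of $[n]=\{1,\dots,n\}$. Let $C_2$ and $C_3$ be the sums of all transpositions and of all $3$-cycles in the group algebra. Both act on $\bC^X$ as elements of $\cH$.

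\begin{definition}
A \emph{partition of unity} in a unital $C^*$-algebra is a finite family of projections with sum $1$. A \emph{magic unitary} is a square matrix whose rows and columns are partitions of unity. A \emph{quantum automorphism} of $X$ is a magic unitary $u=(u_{xa})_{x,a\in X}$ commuting with $\cH$. Equivalently,
\begin{equation}\label{eq:orth}
u_{xa}u_{yb}=0\quad\text{unless $(x,y)$ and $(a,b)$ lie in the same $G$-orbit.}
\end{equation}
We call $H$ \emph{rigid} if the entries of every quantum automorphism of $X$ commute, and every permutation of $X$ commuting with $\cH$ lies in $G\times Z_H$.
\end{definition}

If $H$ is rigid and self-normalizing, then every quantum automorphism has the form
\begin{equation}\label{eq:std}
u_{xa}=\sum_{g:\,ga=x}q_g
\end{equation}
for a partition of unity $(q_g)_{g\in G}$.

A function $F$ on $X^m$ is \emph{invariant under $u$} if
\[
\sum_{x_1,\dots,x_m}F(x_1,\dots,x_m)u_{x_1a_1}\cdots u_{x_ma_m}=F(a_1,\dots,a_m)
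\]
for all $a_1,\dots,a_m$. Multiplying on the right by $u_{xa_m}$ and summing over $a_m$ gives
\begin{equation}\label{eq:inv}
\sum_{x_1,\dots,x_{m-1}}F(x_1,\dots,x_{m-1},x)u_{x_1a_1}\cdots u_{x_{m-1}a_{m-1}}=\sum_aF(a_1,\dots,a_{m-1},a)u_{xa}.
\end{equation}
Banica \cite{Ban05} proved that $\sA_m$ is the space of functions invariant under the universal quantum automorphism. Hence $\sA_\bullet=\sP_\bullet^{G\times Z_H}$ whenever $H$ is rigid.

Two projections with $pq=pqp$ commute, since $pqp$ is self-adjoint. The method of proving commutation by showing that products $u_{zc}u_{xa}u_{zc'}$ vanish is due to Schmidt \cite{Sch19}. We use a linear version of it; a related use of two base points appears in \cite{Mar26}. Fix a quantum automorphism $u$, put $(uf)_x=\sum_au_{xa}f(a)$, and define for $c\neq c'$
\[
L(c,c')=\{f\in\bR^X: u_{zc}(uf)_xu_{zc'}=0\text{ for all }x,z\},\qquad L(c)=\bigcap_{c'\neq c}L(c,c').
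\]
We say that $a$ \emph{distinguishes} $c$ and $c'$ if $(c,a)$ and $(c',a)$ lie in different orbits. Let $\cT_c$ be the real algebra generated by the real matrices in $\cH$ and the multiplications by real $G_c$-invariant functions.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item The space $L(c,c')$ is $\cT_c$-invariant, and it contains $e_a$ whenever $a$ distinguishes $c$ and $c'$. In particular $e_c\in L(c)$.
\item Let $W$ be the range of an orthogonal projection in $\cT_c$. If no nonzero element of $W$ vanishes at all points distinguishing $c$ and $c'$, then $W\subset L(c,c')$.
\item The space $L(c)$ is a unital subalgebra of $\bR^X$. If it separates points for every $c$, then the entries of $u$ commute.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The assertion about $e_a$ follows from \eqref{eq:orth}. Invariance under real matrices in $\cH$ holds because they commute with $u$. If $\Omega$ is a $G_c$-orbit, then by \eqref{eq:orth} the element $u_{zc}(u(1_\Omega f))_x$ is either $u_{zc}(uf)_x$ or $0$.

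(2) The projections to $W$ of the vectors $e_a$ in (1) span $W$.

(3) Summing over $c'$ shows that $f\in L(c)$ if and only if $u_{zc}(uf)_x=u_{zc}(uf)_xu_{zc}$ for all $x,z$. This says that the self-adjoint elements $(uf)_x$ commute with all $u_{zc}$. Now use that $f\mapsto(uf)_x$ is a unital homomorphism.
\end{proof}

Call $H$ \emph{sparse} if each of its nonidentity elements moves at least six points. By taking squares, a sparse group has no element of cycle type $4\cdot2$ or $3\cdot2^2$. We need the following classical facts; see \cite[\S3.3 and Appendix B]{DM96} and \cite[Theorem 13.10]{Wie64}.

\begin{proposition}\label{pro:prim}
Let $n\geq7$ and let $H<S_n$ be primitive, not containing $A_n$.
\begin{enumerate}
\item The group $H$ is sparse, unless it is $GL_3(2)<A_7$ or $AGL_3(2)<A_8$.
\item If $H$ contains an element of type $5^2$, then $n\leq12$.
\item If $n=8$, then $H$ is $AGL_1(8)$, $A\Gamma L_1(8)$, $AGL_3(2)$, $PSL_2(7)$ or $PGL_2(7)$.
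\item If $n=10$ or $12$, then $H$ lies in $P\Gamma L_2(9)$, $M_{12}$ or $PGL_2(11)$, and so has no element of type $3^2$.
\end{enumerate}
\end{proposition}

We also need an Erd\H{o}s--Ko--Rado theorem of Meagher and Moura. Among the partitions of $[n]$ into blocks of size $k$, the \emph{star} of a $k$-set $B$ is the set of those having $B$ as a block.

\begin{proposition}[\cite{MM05}]\label{pro:ekr}
A family of such partitions, any two of which have a block in common, is no larger than a star. If it has the size of a star, it is a star.
\end{proposition}

\section{The generating property for subgroups of $S_n$}

We assume $n\geq7$ unless stated otherwise. We first give a criterion for rigidity and use it to pass from a group to its subgroups.

\begin{lemma}\label{lem:cov}
Suppose that for every quantum automorphism $u$ there is a partition of unity $(q_g)_{g\in G}$, in the same $C^*$-algebra, with
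\begin{equation}\label{eq:cov}
q_gu_{xa}=q_gu_{ghg^{-1}x,\,ha}\qquad(g,h\in G,\ x,a\in X).
\end{equation}
Then $H$ is rigid.
\end{lemma}
\begin{proof}
Given $g,x,y$, choose $h$ with $ghg^{-1}x=y$. Then
\[
q_gu_{xa}u_{yb}=q_gu_{y,ha}u_{yb}=\delta_{b,ha}\,q_gu_{xa},
\]
which is unchanged by right multiplication by $u_{xa}$. Summing over $g$ gives $u_{xa}u_{yb}=u_{xa}u_{yb}u_{xa}$, so the entries commute. If $u$ is the scalar matrix of a permutation $\phi$, then some $q_g$ equals $1$, and \eqref{eq:cov} says that $g^{-1}\phi$ commutes with $G$. Hence $g^{-1}\phi\in Z_H$.
\end{proof}

\begin{lemma}\label{lem:class}
Let $M\neq A_n$ be a maximal subgroup of $G$, and let $U=\bigoplus_{y\in G/M}U_y$ be induced from a nonzero representation of $M$. Then $C_2\neq0$ on $U$, and $C_2$ and $C_3$ do not both preserve $U_y$.
\end{lemma}
\begin{proof}
The component $U_y\to U_{y'}$ of a class sum is the sum of those elements of the class which carry $y$ to $y'$. Let $t\in T$ move $y$. Suppose that $M$ stabilizes a subset, or a partition with blocks of size at least $3$, or is primitive and hence sparse. Then $t$ is the only transposition carrying $y$ to $ty$, and both assertions follow.

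In the remaining case $y$ is a perfect matching, say $\{12,34,56,\dots\}$. One off-diagonal component of $C_3$ is $(135)+(264)$. It is invertible, being a sum of two commuting elements of order $3$. Two off-diagonal components of $C_2$ are $(13)+(24)$ and $(14)+(23)$. If $C_2=0$, then $(13)(24)$ and $(14)(23)$ act on $U_y$ as $-1$, so $(12)$ and $(34)$ act in the same way. This holds for every two blocks. The diagonal component of $C_2$ is then $\frac n2(12)\neq0$, a contradiction.
\end{proof}

Let $H\leq M$ and $Y=G/M$, and regard the points of $Y$ as subsets of $X$. A quantum automorphism $u$ of $X$ commutes with the matrix of this equivalence relation. Therefore
\[
v_{yb}=\sum_{a\in b}u_{xa}\qquad(y,b\in Y,\ x\in y)
\]
does not depend on $x$, and $v$ is a quantum automorphism of $Y$. If $P_y$ denotes multiplication by the indicator of $y$, then
\begin{equation}\label{eq:P}
u(P_b\otimes1)u^*=\sum_yP_y\otimes v_{yb}.
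\end{equation}

\begin{theorem}\label{thm:descent}
Let $H\leq M<G$, where $M$ does not contain $A_n$. Suppose that
\begin{enumerate}
\item $C_2\neq0$ on $\Ind_M^G\rho$ for every irreducible constituent $\rho$ of $\bC^{M/H}$;
\item for every quantum automorphism $u$ of $X$, the matrix $v$ has the form \eqref{eq:std}.
\end{enumerate}
Then $H$ is rigid. In particular, every subgroup of a rigid maximal subgroup $M\neq A_n$ is rigid.
\end{theorem}
\begin{proof}
Write $\bC^X$ as an orthogonal sum of subspaces $U=\Ind_M^G\rho$ with $\rho$ irreducible. Fix one of them, and let $\cB\subset\End(U)$ be the commutant of $C_2$, $C_3$ and the $P_y$. We claim that $\cB=\bC$.

The $*$-algebra $\cB$ is normalized by $G$, and its $G$-fixed part lies in $\End_M(\rho)=\bC$. So $G$ permutes its minimal central projections transitively. Let $K$ be the stabilizer of one of them. For every $K'\geq K$, the space $U$ is induced from $K'$, with summands preserved by $C_2$ and $C_3$. If $K\leq A_n$, then $C_2$ both preserves and exchanges the two summands for $K'=A_n$, contrary to (1). By Lemma \ref{lem:class}, $K$ lies in no other maximal subgroup. Hence $K=G$ and $\cB$ is a factor.

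Thus $U=\tau\otimes\tau'$ for projective representations $\tau,\tau'$ of $G$, where $\tau$ is irreducible and $\cB=\End(\tau)\otimes1$. The operators $C_2$ and $P_y$ lie in $1\otimes\End(\tau')$. Suppose that the cocycle class of $\tau$ is nontrivial. By Schur's description of the multiplier of $S_n$, the images of disjoint transpositions anticommute, so $\Tr\tau(t)=0$ for $t\in T$. Taking the partial trace gives $C_2=0$, contrary to (1).

So we may take $\tau$ and $\tau'$ to be ordinary representations. If $\tau_0(t)$ is the traceless part of $\tau(t)$, then
\[
\sum_{t\in T}\tau_0(t)\otimes\tau'(t)=0.
\]
The matrix coefficients of $\tau_0$ and of $\tau'$ therefore span two submodules of $\bC^T$ which are orthogonal for the standard bilinear form. The module $\bC^T$ is multiplicity free, and the orthogonal complement of the functions $(ij)\mapsto w_i+w_j$ is irreducible. Hence one of the two submodules consists of such functions. So $(12)+(34)=(13)+(24)$ holds in $\tau$ or in $\tau'$. Squaring gives $(12)(34)=(13)(24)$, so $A_n$ acts trivially in that representation. It cannot be $\tau'$, since $A_n$ moves the projections $P_y$. Hence $\dim\tau=1$, and the claim follows.

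The projections onto the summands $U$ belong to $\cH$. By the claim, every operator commuting with $\cH$ and the $P_y$ is scalar on each summand, and so commutes with $G$.

Now write $v_{yb}=\sum_{gb=y}q_g$ and put $Q=\sum_g\lambda(g)\otimes q_g$. This unitary commutes with $\cH$ and satisfies \eqref{eq:P} in place of $u$. So $Q^*u$ commutes with $\cH$ and the $P_y$, and therefore with $G$. Since $(Q^*u)_{xa}=\sum_gq_gu_{gx,a}$, we get $q_gu_{gx,a}=q_gu_{ghx,ha}$. This is \eqref{eq:cov}.

For the last assertion, (1) holds by Lemma \ref{lem:class}, and (2) holds because $M$ is rigid and self-normalizing.
\end{proof}

The claim in this proof is a relative of the classifications of imprimitive characters \cite{DjM74} and of irreducible tensor products \cite{BK99} of $S_n$. The use of the constituent $S^{(n-2,2)}$ of $\End(\tau)$ goes back to Saxl \cite{Sax87}.

We next treat intransitive subgroups. In the first case we exhibit the crossing, whose role in the generating problem was found by Jones and Curtin (see \cite{Cur03,Ren19}).

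\begin{proposition}\label{pro:point}
If $H\leq S_{n-1}$ does not contain $A_{n-1}$, then $H$ is rigid.
\end{proposition}
\begin{proof}
Take $M=S_{n-1}$ and $Y=[n]$. By Lemma \ref{lem:class} and Theorem \ref{thm:descent}, it suffices to show that the entries of $v$ commute. Put
\[
D=\sum_{i\neq j}P_iC_2P_j=\sum_{i\neq j}(ij)P_j\in\cH,\qquad \Phi(i,j,k,l)=\Tr(P_iDP_jDP_kDP_lD).
\]
Every scalar matrix $B$ satisfies $(\Tr\otimes\mathrm{id})(u(B\otimes1)u^*)=\Tr B$. With \eqref{eq:P}, this shows that $\Phi$ is invariant under $v$.

The function $\Phi$ vanishes if two cyclically consecutive arguments agree. Otherwise it counts the fixed points of $(ij)(jk)(kl)(li)$ on the fiber over $i$. This permutation is the identity if $i=k$ or $j=l$, and is a $3$-cycle otherwise. Let $m=[S_{n-1}:H]$, and let $m'$ be the number of fixed points of a $3$-cycle on $S_{n-1}/H$. Then $m'<m$ by hypothesis, and
\[
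\Phi=(1-\delta_{ij})(1-\delta_{jk})(1-\delta_{kl})(1-\delta_{li})\bigl(m'+(m-m')(\delta_{ik}+\delta_{jl}-\delta_{ik}\delta_{jl})\bigr).
\]
On expanding, the crossing $\delta_{ik}\delta_{jl}$ has coefficient $m'-m\neq0$. All other terms are noncrossing partitions, which are invariant under every magic unitary. So the crossing is invariant under $v$. For this function, \eqref{eq:inv} gives $\sum_iv_{ia}v_{jb}v_{ia}=v_{jb}$. Multiplying by $v_{ia}$ shows that the entries commute.
\end{proof}

The case $k=2$ of the next step is the theorem of Ren and Schmidt.

\begin{proposition}\label{pro:sets}
For all $n$ and $2\leq k<n/2$, the subgroup $S_k\times S_{n-k}$ is rigid. Every magic unitary commuting with the adjacency matrix of $KG_{n,k}$ has the form \eqref{eq:std}.
\end{proposition}
\begin{proof}
Here $X$ is the set of $k$-subsets. Let $W$ be the space of functions $w(a)=\sum_{i\in a}w_i$ with $\sum_iw_i=0$. Its orthogonal projection lies in $\cH$. For $c\neq c'$, the function $\ell(a)=|a\cap c|-|a\cap c'|$ lies in $W$, and $a$ distinguishes $c$ and $c'$ when $\ell(a)\neq0$.

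Suppose $w\in W$ and $w\ell=0$. The functions $a\mapsto[\{i,j\}\subset a]$ are linearly independent, so
\[
w_i\ell_i+w_j\ell_j+(k-1)(w_i\ell_j+w_j\ell_i)=0\qquad(i\neq j).
\]
Summing over $j\neq i$ gives $(n-2k)w_i\ell_i=-\sum_jw_j\ell_j$. Summing over $i$ shows that the right side is zero. Hence $w_i\ell_j+w_j\ell_i=0$ for all $i,j$, including $i=j$, and so $w=0$.

By Lemma \ref{lem:L}, $W\subset L(c)$. Since $W$ separates points, the entries commute. The automorphism group of the Johnson graph is $S_n$ \cite[Theorem 9.1.2]{BCN89}, which proves rigidity. Finally, the adjacency matrix of $KG_{n,k}$ has the $k+1$ distinct eigenvalues $(-1)^j\binom{n-k-j}{k-j}$, so it generates $\cH$.
\end{proof}

We turn to imprimitive subgroups.

\begin{proposition}\label{pro:part}
If $n=kb$ with $k\geq2$ and $b\geq3$, then $S_k\wr S_b$ is rigid.
\end{proposition}
\begin{proof}
Here $X$ is the set of partitions into $b$ blocks of size $k$. Let $\beta(x,y)$ be the number of common blocks, and let $f_A$ be the indicator of the star of $A$. We first show that $f_A\in L(c)$ for every block $A$ of $c$.

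For distinct $A,B\in c$, let $\Gamma_{AB}$ be the set of partitions other than $c$ which contain all remaining blocks of $c$. Each member has two \emph{new} blocks, and each new block meets both $A$ and $B$. The sets $\Gamma_{AB}$ partition $\{a:\beta(a,c)=b-2\}$. Two elements $a,a'$ of this set lie in the same part if and only if $\beta(a,a')\geq b-2$. So an operator in $\cT_c$ sends $e_a$ to $1_{\Gamma_{AB}}$ for each $a\in\Gamma_{AB}$.

Given $c'\neq c$, some $a\in\Gamma_{AB}$ distinguishes $c$ and $c'$. If $c'\in\Gamma_{AB}$, take $a=c'$. Otherwise $c'$ lacks one of the remaining blocks of $c$, so $\beta(a,c')=b-2$ forces a new block of $a$ to lie in $c'$. This happens for at most one $a$, because new blocks of different members overlap, whereas $|\Gamma_{AB}|\geq2$.

Hence $1_{\Gamma_{AB}}\in L(c)$, and $L(c)$ contains the function
\[
x\longmapsto\sum_{a\in\Gamma_{AB}}\bigl(\beta(x,a)-\beta(x,c)\bigr).
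\]
This function equals $-|\Gamma_{AB}|(f_A+f_B)$ where $f_A+f_B>0$, and is nonnegative elsewhere. Since $L(c)$ is an algebra, it contains $f_A+f_B$. As $b\geq3$, it contains $f_A$.

Fix a $k$-set $A$. The projections $F_{xA}=(uf_A)_x$ commute with $u_{zc}$ whenever $A\in c$, so they commute with each other. By \eqref{eq:orth}, $F_{xA}F_{zA}=0$ if $\beta(x,z)=0$. Also $\sum_xF_{xA}$ is the size of a star. Apply Proposition \ref{pro:ekr} at each character of the algebra they generate. We obtain a partition of unity $(w_{BA})_B$, indexed by $k$-sets, with $F_{xA}=\sum_{B\in x}w_{BA}$.

Let $N(A,A')$ count the partitions containing both $A$ and $A'$. It takes three different values, according as $A$ and $A'$ are equal, disjoint, or neither. We have
\[
N(A,A')=\sum_xF_{xA}F_{xA'}=\sum_{B,B'}N(B,B')\,w_{BA}w_{B'A'}.
\]
Multiply on the left by $w_{BA}$ and on the right by $w_{B'A'}$. This shows that $w_{BA}w_{B'A'}=0$ unless $N(B,B')=N(A,A')$. In particular the row sums of the square matrix $w$ are projections, and they equal $1$ because the column sums do. So $w$ is a magic unitary commuting with the adjacency matrix of $KG_{n,k}$. Proposition \ref{pro:sets} gives $w_{BA}=\sum_{gA=B}q_g$. Therefore $u_{xa}=\prod_{A\in a}F_{xA}=\sum_{ga=x}q_g$.
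\end{proof}

\begin{proposition}\label{pro:bis}
If $n=2k$ with $k\geq4$, then $S_k\wr S_2$ is rigid.
\end{proposition}
\begin{proof}
Join two partitions if they differ by a transposition. The neighbors of $c=\{A,B\}$ form the grid $A\times B$, with adjacency along rows and columns. A point $x$ at distance $i\geq1$ from $c$ arises by exchanging $i$-subsets $A'\subset A$ and $B'\subset B$. The neighbors of $c$ closer to $x$ form the subgrid $A'\times B'$, together with the complementary subgrid if $2i=k$. Thus a point is determined by its distances to $c$ and to the neighbors of $c$. Since $G_c$ induces every automorphism of the grid, the automorphism group of the graph is $G$.

It remains to prove commutativity. The case $k=4$ is Proposition \ref{pro:geom}, so let $k\geq5$. Let $u$ be the universal quantum automorphism. By the previous paragraph and Lemma \ref{lem:L}, it suffices to show that $e_a\in L(c)$ for $a\sim c$. So we must show that the elements
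\[
\xi_{xa}=u_{zc}u_{xa}u_{zc'}\qquad(c\neq c',\ x\sim z,\ a\in S)
\]
vanish, where $S$ is the set of common neighbors of $c$ and $c'$.

If $d(c,c')=1$, then $S$ is the rest of the row and the column of $c'$ in the grid. Let $\epsilon$ be $1$ on the row and $-1$ on the column. If $d(c,c')=2$, then $S$ is a $2\times2$ subgrid. Let $\epsilon=\pm1$ alternate around it. Apply the adjacency operator of the grid to the vectors $e_a\in L(c,c')$ with $a\notin S$. In both cases this gives $e_{a'}+e_{a''}\in L(c,c')$ whenever $a',a''\in S$ have opposite signs. So $\epsilon(a)\xi_{xa}$ is independent of $a\in S$.

The Haar state $\omega$ is a trace, and it is faithful on the $*$-algebra generated by the entries of $u$ \cite{Wor87}. Put
\[
\Psi(c,a,c',a')=\sum_{(z,x):\,z\sim x}\omega(u_{zc}u_{xa}u_{zc'}u_{xa'}).
\]
This function is invariant under $u$ by invariance of $\omega$, and hence is $G$-invariant. It is supported on closed walks and is unchanged by cyclic rotation. For $c\neq c'$ its summands are $\omega(\xi_{xa}\xi_{xa'}^*)$, so
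\[
\Psi(c,a,c',a')=\epsilon(a)\epsilon(a')\gamma_d,\qquad d=d(c,c').
\]
Here $\gamma_d\geq0$, and $\gamma_d=0$ if and only if all the corresponding $\xi_{xa}$ vanish.

Take $d(c,c')=2$ and adjacent $a,a'\in S$. Then $-\gamma_2=\Psi(c,a,c',a')=\Psi(a,c',a',c)=-\gamma_1$. Write $\gamma=\gamma_1=\gamma_2$. By rotation, there is a constant $\eta$ with $\Psi(z,x',z,x)=\gamma+\eta\delta_{xx'}$ for all $x,x'\sim z$.

Apply \eqref{eq:inv} to $\Psi$, and multiply by $u_{zc}$ on the left and $u_{zc'}$ on the right:
\[
\sum_{x'\sim z}\Psi(z,x',z,x)\,\xi_{x'a}=\sum_{a'\in S}\Psi(c,a,c',a')\,\xi_{xa'}.
\]
Since $\sum_{x'\sim z}\xi_{x'a}=u_{zc}u_{zc'}=0$, this reads $\eta\,\xi_{xa}=|S|\gamma\,\xi_{xa}$. If $\gamma>0$, the two values of $d$ give $\eta=(2k-2)\gamma=4\gamma$, which is false. So $\gamma=0$.
\end{proof}

Finally we consider sparse subgroups $H$. Join $x$ to $tx$ for all $t\in T$. The map $t\mapsto tx$ identifies $T$ with the set $\Gamma(x)$ of neighbors of $x$. We will use the following fact:
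\begin{equation}\label{eq:short}
\parbox{0.8\textwidth}{no $G_x$ contains the product of a $3$-cycle and a double transposition, or of a $4$-cycle and a transposition.}
\end{equation}
Indeed, such a product is not the identity, and it moves at most five points or has type $4\cdot2$ or $3\cdot2^2$. By \eqref{eq:short}, two distinct transpositions $t,t'$ share a point if and only if some $3$-cycle carries $tx$ to $t'x$. So the Kneser graph $KG_{n,2}$ on $\Gamma(x)$ is the restriction of a $G$-invariant relation on $X$.

\begin{lemma}\label{lem:glue}
Let $H$ be sparse and transitive on $[n]$. Suppose that $\bR^{\Gamma(c)}\subset L(c)$ for every $c$ and every quantum automorphism. Then $H$ is rigid.
\end{lemma}
\begin{proof}
Fix $x,a\in X$. By hypothesis $u_{xa}$ commutes with every $u_{tx,sa}$. So $(u_{xa}u_{tx,sa})_{t,s\in T}$ is a magic unitary over the corner algebra with unit $u_{xa}$. By \eqref{eq:orth} it preserves $KG_{n,2}$. Ren's theorem, in the form of Proposition \ref{pro:sets}, gives projections $p_g^{xa}$ with
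\begin{equation}\label{eq:frame}
\sum_gp_g^{xa}=u_{xa},\qquad p_g^{xa}\leq u_{gsg^{-1}x,\,sa}\quad(s\in T).
\end{equation}

We compare these projections at $x$ and at $y=tx$. Suppose that $p_g^{xa}p_{g'}^{yb}\neq0$, and put $s=g^{-1}tg$. By \eqref{eq:frame}, $b=sa$. Symmetrically $a=g'^{-1}tg'b$, so $g'^{-1}tg'=s$.

Let $j\in[n]$ be fixed by $s$, and let $r$ transpose $j$ with a point moved by $s$. Put $t_1=grg^{-1}$ and $t_2=g'rg'^{-1}$. By \eqref{eq:frame}, $u_{t_1x,ra}u_{t_2y,rb}\neq0$. As $ra\sim rb$, some transposition carries $t_1x$ to $t_2y$. So does $t_2tt_1$. If $gj\neq g'j$, then $t_2tt_1$ is a $4$-cycle, contrary to \eqref{eq:short}. We conclude that $g^{-1}i=g'^{-1}i$ for every $i$ fixed by $t$.

Define
\[
q_g^x=\sum_ap_g^{xa},\qquad v^x_{ij}=\sum_{g:\,gj=i}q_g^x.
\]
Both $(q_g^x)_g$ and $(v^x_{ij})_j$ are partitions of unity. If $t$ fixes $i$, we have just shown that $v_{ij}^xv_{ij'}^{tx}=0$ for $j\neq j'$. Hence $v^x_{ij}=v^{tx}_{ij}$. These transpositions generate the stabilizer of $i$, which is transitive on $X$ because $H$ is transitive on $[n]$. So $v^x_{ij}$ is independent of $x$, and so is $q_g=q_g^x=\prod_jv^x_{gj,j}$.

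Now $q_gu_{xa}=p_g^{xa}$ for all $x,a$. By \eqref{eq:frame}, $q_gu_{xa}\leq q_gu_{gsg^{-1}x,sa}$, and equality holds because $s^2=1$. This proves \eqref{eq:cov} for transpositions $h$, and hence for all $h$.
\end{proof}

\begin{proposition}\label{pro:sparse}
Let $H$ be sparse and primitive. If $n\neq8$, or if $H=AGL_1(8)$, then $H$ is rigid.
\end{proposition}
\begin{proof}
Write $\bR^{\Gamma(c)}=\bR^T=V_0\oplus V_1\oplus V_2$ for the eigenspaces of $KG_{n,2}$. Here $V_0$ consists of the constants, and $V_1$ of the functions $(ij)\mapsto w_i+w_j$ with $\sum w_i=0$. The three projections lie in $\cT_c$. As $V_1$ separates the points of $T$, it suffices by Lemmas \ref{lem:L} and \ref{lem:glue} to prove the following: for $c'\neq c$, no nonzero element of $V_1$ is supported on
\[
S=\{s\in T: sc\sim c'\}.
\]

View $S$ as a graph on $[n]$. We show that its components are complete graphs, and that there are at least two of them. Let $\Sigma$ be the set of $3$-cycles and double transpositions carrying $c$ to $c'$. By \eqref{eq:short}, all its elements have the same type. If they are $3$-cycles, their supports are disjoint by sparseness. Then $S$ consists of triangles and isolated points, and has at least three components.

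Suppose they are double transpositions, so that $S$ is the set of their factors. For distinct $\sigma,\sigma'\in\Sigma$ we have $\sigma\sigma'\in G_c$. By sparseness, their four factors form either four disjoint edges or two disjoint paths of length two. In the second case we may write $\sigma=(12)(1'2')$ and $\sigma'=(13)(1'3')$, and then $(23)(2'3')=\sigma'\sigma\sigma'\in\Sigma$. So the components of $S$ are complete. No edge of $S$ joins the two factors of an element of $\Sigma$, so these lie in different components.

Now let $0\neq w\in V_1$ be supported on $S$. Then $w_i+w_j=0$ for $i,j$ in different components. This forces exactly two components, both of size $n/2$. Let $\{1,\dots,n/2\}$ be one of them, and let $\sigma_j\in\Sigma$ have the factor $(1j)$. Then $\sigma_2\sigma_3\in G_c$ has type $3^2$. This excludes $AGL_1(8)$, which has order $56$. It also excludes $n=10,12$ by Proposition \ref{pro:prim}(4).

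If $n>12$, the second factors of $\sigma_2,\dots,\sigma_5$ are four pairwise intersecting edges, so they have a common point. Then $\sigma_2\sigma_3\sigma_4\sigma_5\in G_c$ has type $5^2$, contrary to Proposition \ref{pro:prim}(2).
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of the Main Theorem]
We show that $H$ is rigid outside the excluded case. If $H$ fixes a point, apply Proposition \ref{pro:point}. If $H$ fixes no point and is not primitive, it lies in a maximal subgroup $S_k\times S_{n-k}$ with $2\leq k<n/2$, or $S_k\wr S_b$ with $k,b\geq2$. These are rigid by Propositions \ref{pro:sets}, \ref{pro:part} and \ref{pro:bis}, so Theorem \ref{thm:descent} applies. If $H$ is primitive, then by Proposition \ref{pro:prim} it is covered by Proposition \ref{pro:sparse}, \ref{pro:geom} or \ref{pro:pgl}.

Hence $\sA_\bullet=\sP_\bullet^{G\times Z_H}$. A permutation group is determined by its invariant functions, and $G\cap Z_H=1$ because $G$ has trivial center. So $\sA_\bullet=\sP_\bullet^G$ if and only if $Z_H=1$.

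In the excluded case, $S_7/GL_3(2)=S_8/AGL_3(2)$ is the set of points and planes of $PG(3,2)$. Since $A_7$ is doubly transitive on the points, it is transitive on flags and on antiflags. So $S_7$ and $S_8$ have the same four orbits on pairs, and the assertion follows from the case $n=8$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:q} and \ref{cor:m}]
If $H$ contains no conjugate of $A_{n-1}$, the preceding proof shows that the quantum automorphism group is a group. The planar algebra generated by the $m$-boxes corresponds to a quantum subgroup of it. This is necessarily the group of permutations fixing all $m$-boxes, which gives Corollary \ref{cor:m}.

Up to conjugacy, the remaining subgroups are $S_n$, $A_n$, $S_{n-1}$ and $A_{n-1}$. For the first two, $|X|\leq2$. For the last two, $X$ is $[n]$ or $[n]\times\{\pm1\}$. Any $n\times n$ magic unitary with noncommuting entries, acting on the first coordinate, is then a quantum automorphism.
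\end{proof}

\section{Appendix}

We treat the subgroups of $S_8$ that were left over. The first lemma is a variant of Schmidt's argument \cite{Sch19} for graphs in which each edge lies in exactly one triangle.

\begin{lemma}\label{lem:triple}
Let a family of $3$-subsets of $X$ be given, such that two points lie in at most one member and the indicator function of the family belongs to $\sA_3$. If $a$ and $c$ lie in a common member, then $e_a\in L(c)$.
\end{lemma}
\begin{proof}
Let $\{x,y,z\}$ and $\{a,b,c\}$ be members, and put $p=u_{xa}$, $q=u_{yb}$, $r=u_{zc}$. Multiplying \eqref{eq:inv} on the left by $p$ gives $pq=pr$. The same holds for every ordering of $p,q,r$. Hence $pr=pq=(qp)^*=(qr)^*=rq=rp$. If $x\neq z$ lie in no common member, then $u_{xa}u_{zc}=0$ by \eqref{eq:orth}.
\end{proof}

\begin{proposition}\label{pro:geom}
The subgroups $S_4\wr S_2$, $AGL_3(2)$ and $A\Gamma L_1(8)$ of $S_8$ are rigid.
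\end{proposition}
\begin{proof}
Let $H=S_4\wr S_2$. By the first paragraph of the proof of Proposition \ref{pro:bis}, only commutativity is needed. The even subsets $A\subset[8]$, modulo complementation, form the quadratic space $O_6^+(2)$ with form $|A|/2 \bmod 2$. The set $X$ consists of its nonzero singular vectors. Join distinct orthogonal vectors.

The graph on the neighbors of $c$ is a $3\times3$ grid with each vertex replaced by two adjacent twins $a,a+c$. Its eigenvalues are $9,3,-3$ on functions that agree on twins, and $-1$ on functions that are opposite on twins. So the exchange of twins is a polynomial in its adjacency matrix. The powers of that matrix, as functions of $c$ and two neighbors, are planar fan diagrams and lie in $\sA_3$. Thus Lemma \ref{lem:triple} applies to the triples $\{c,a,a+c\}$.

It follows that $L(c)$ contains $e_a$ and $1_{X\cap a^\perp}$ for all $a\in X\cap c^\perp$. These vectors $a$ span $c^\perp$. So two points not separated by the functions $1_{X\cap a^\perp}$ differ by $c$. Being singular, they then lie in $c^\perp$ and are separated by the $e_a$. Now apply Lemma \ref{lem:L}(3).

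Let $H=AGL_3(2)$. Under $A_8\cong GL_4(2)$, the set $X$ is the vertex set of the incidence graph of points and planes of $PG(3,2)$, whose automorphism group is $S_8$. Three distinct vertices of the same type have three common neighbors if they are incident with a common line, and one otherwise. So Lemma \ref{lem:triple} applies to the triples incident with a line. Hence $L(c)$ contains $e_a$ for all $a$ of the same type as $c$, and also the indicators of their neighborhoods. These functions separate points.

Let $H=A\Gamma L_1(8)$. We apply Theorem \ref{thm:descent} with the self-normalizing rigid subgroup $M=AGL_3(2)$, so only (1) needs checking. The group $M$ acts on $M/H$ through the doubly transitive action of $GL_3(2)$ on $8$ points. So the constituents $\rho$ have dimensions $1$ and $7$. For $t\in T$, the transpositions $t'\in tM$ are the four parallel to $t$. The linear parts of the elements $tt'$ form a Klein four-group $V$. Thus a component of $C_2$ on $\Ind_M^G\rho$ is $t\sum_{g\in V}\rho(g)$. It is nonzero for both $\rho$, since $V$ has at least two orbits on $8$ points.
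\end{proof}

\begin{proposition}\label{pro:pgl}
The subgroups $PGL_2(7)$ and $PSL_2(7)$ of $S_8$ are rigid.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:descent} it suffices to treat the sparse maximal subgroup $H=G_c=PGL_2(7)$. We keep the notation of the proof of Proposition \ref{pro:sparse}.

The group $H$ has five orbits on $T^2$, all symmetric. They consist of the equal pairs, the intersecting pairs, and three classes of disjoint pairs. The latter are represented by $(0\,\infty),(1\,r)$ with $r=-1,2,3$, and they account for $42,84,84$ double transpositions.

We count the double transpositions $\sigma'$ in $\sigma H$, for $\sigma$ in each class. Besides $\sigma'=\sigma$, there is one with $\sigma\sigma'$ of type $2^4$ exactly when $z\mapsto r/z$ has no fixed point. This happens for $r=-1,3$. The others have $\sigma\sigma'$ of type $3^2$. The $56$ elements of this type in $H$ are conjugate to $(124)(365)$. Each arises from the nine $\sigma$ having one factor in each of its cycles. By their cross-ratios, three of these nine have $r=2$ and six have $r=3$. The counts for $r=-1,2,3$ are therefore
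\[
1+1=2,\qquad 1+\frac{56\cdot3}{84}=3,\qquad 1+1+\frac{56\cdot6}{84}=6.
\]

These numbers are distinct, so $G$-invariant relations on $X$ separate the five orbits. Hence $\End_H(\bR^T)\subset\cT_c$. This algebra consists of symmetric matrices and has dimension $5$. As $V_0$ and $V_1$ are irreducible under $H$, the space $V_2$ is a sum of three irreducible summands, whose projections lie in $\cT_c$.

The elements of $V_2$ are the edge weightings with zero sum at each point. So no nonzero one is supported on $S$ if the components of $S$ have at most three points. Otherwise $|\Sigma|=6$ and $S$ consists of two copies of $K_4$. The points $c'$ for which this happens come from the class $r=3$, so they form a single $H$-orbit.

For such a $c'$, the elements of $V_2$ supported on $S$ form a space of dimension $4$. An element $\sigma\sigma'$ of type $3^2$, with $\sigma,\sigma'\in\Sigma$, acts on this space without nonzero fixed vectors. So the space meets each of the three summands in even dimension, and it meets some summand $W$ trivially. By $H$-invariance, the same $W$ works for all these $c'$.

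Lemma \ref{lem:L} gives $W\subset L(c)$. The stabilizer of a transposition in $H$ is dihedral of order $12$ and is maximal, so $W$ separates the points of $T$. Hence $\bR^{\Gamma(c)}\subset L(c)$, and Lemma \ref{lem:glue} applies.
\end{proof}

\end{document}
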